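\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Ber}{\mathrm{Ber}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Invariant bilinear operators on supermanifolds]
{Invariant bilinear differential operators on supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the invariant bilinear differential operators of positive order
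between tensor fields with finite-dimensional irreducible fibres in dimension
$(m|n)$, for all $m\geq 2$ and $n\geq 0$. We also show that the order is at most
three whenever $m\geq 1$.
\end{abstract}
\maketitle

\section{Introduction}

A differential operator between tensor fields is invariant if it has the same
form in all coordinate systems. Locally this is a notion of representation
theory. The Lie superalgebra $W(m,n)$ of formal vector fields in $m$ even and $n$
odd indeterminates acts on the space $T(F)$ of formal tensor fields whose fibre
is a given $\mathfrak{gl}(m|n)$-module $F$, and the invariant operators are those
which commute with this action. The problem of listing them goes back to Veblen
(see \cite{Ki,GLS}). We consider it for bilinear operators
\begin{equation}\label{problem}
T(F_1)\times T(F_2)\longrightarrow T(F),
\end{equation}
where the three fibres are finite-dimensional and irreducible.

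Linear operators were classified by Rudakov \cite{R} on manifolds and by
Bernstein and Leites \cite{BL} on supermanifolds. The bilinear operators on
manifolds were classified by Grozman, who announced the list in 1980 \cite{G1};
the proof, a long study of singular vectors, is in \cite{G2}. For supermanifolds
the bilinear problem is among the open problems in the introduction of \cite{G2};
see also \cite{GLS}. The partial results known to us concern one even
indeterminate. They include \cite{LKW}, the classification for densities on
contact supercurves in \cite{BBO}, and the recent papers \cite{BoL,BLLS} on
invariance under finite-dimensional subalgebras. An obstacle pointed out in
\cite{GLS} is that $\mathfrak{gl}(m|n)$-modules are not completely reducible, so
that highest singular vectors no longer correspond exactly to operators.

In this paper we solve the problem for all $m\geq2$ and all $n$ (see Theorems
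\ref{higher} and \ref{main} and Corollary \ref{last}). The operators of order
zero are just the morphisms $F_1\otimes F_2\to F$. Up to duality and permutation
of the arguments, an operator of order one is either a sum of compositions of the
exterior differential $d$ with operators of order zero, or a multiple of one of
the following:
\begin{itemize}
\item[-] the bracket of forms twisted by densities;
\item[-] the Schouten bracket of polyvector fields twisted by densities;
\item[-] the Lie derivative;
\item[-] the Poisson bracket of symmetric contravariant tensors;
\item[-] the Fr\"olicher--Nijenhuis bracket of vector-valued forms.
\end{itemize}
Here forms include integral forms and, if $n=1$, pseudoforms of complex degree.
We determine exactly on which fibres each bracket exists. The answer is not a
formal copy of the classical one: the Fr\"olicher--Nijenhuis bracket exists on
irreducible fibres if and only if none of the three form degrees equals $m-n+1$.
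Operators of order two and three are compositions of $d$ with operators of lower
order, and there are no others.

The bound three on the order is proved for all $m\geq1$, and the reduction to
order at most one also holds for $m=1$, $n\geq3$. We do not classify the
operators of order one for $m=1$, where there are additional families (Remark
\ref{mone}), and we do not treat $m=0$.

The proof rests on the duality $F\mapsto F^\vee=F^*\otimes\Ber$. On manifolds it
was used by Kirillov \cite{Ki} and Grozman; for $W(m,n)$ it is the conformal
duality of generalized Verma modules of Cantarini, Caselli and Kac \cite{CCK}. It
turns the symbol of \eqref{problem} into a solution of an equation which is
symmetric in three modules. We evaluate this equation at one even covector and
grade the fibres by $x_1\de_1$. For order one this gives a two-term recursion on
a triangular lattice, and the symmetry lets us choose a corner of the triangle at
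which the solution does not vanish. A count of the eigenvalues of $x_2\de_2$ at
that corner leaves five possibilities. From Grozman's theorem we use only the case
of the line, so for $n=0$ we also obtain a new proof of its remaining cases.

The paper is arranged as follows. Section \ref{symbols} sets up the equation for
symbols, and Section \ref{modules} collects the facts on
$\mathfrak{gl}(m|n)$-modules that we need. Operators of order greater than one
are treated in Section \ref{sechigher}. In Sections \ref{secfirst} and
\ref{secFN} we derive the recursion and study the brackets of forms, polyvector
fields and vector-valued forms. In Section \ref{secmain} we prove that the list
is complete.

\section{Tensor fields and symbols of invariant operators}\label{symbols}

We work over $\C$ and write $\Z_+$ for the set of non-negative integers. Let
$m\geq1$, $n\geq0$, $\ell=m+n$ and $s=m-n$. Let
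$\mathcal O=\C[[x_1,\dots,x_\ell]]$, where $x_1,\dots,x_m$ are even and the other
$x_i$ are odd, and let $W=W(m,n)$ be the Lie superalgebra of its continuous
derivations. We denote by $V$ the span of the $\de_i=\de/\de x_i$ and by $V^*$
the span of the $x_i$. The fields $x_i\de_j$ span a subalgebra
$\g(V)\cong\mathfrak{gl}(m|n)$. Omitting the index $1$ we get $V'$, $V'^*$ and
$\g(V')$. If $m\geq2$, omitting the indices $1,2$ we get $V''$, $V''^*$ and
$\g(V'')$.

By a \emph{module} we mean a finite-dimensional weight module, over $\g(V)$
unless otherwise stated. We do not distinguish it from its parity shift. Signs
are handled by the even rules principle \cite{DM}: in polynomial identities,
scalars are extended to a Grassmann algebra with infinitely many generators and
the arguments are even. Thus $v,w,y$ denote even vectors and $p,q,\pi$ even
covectors. We write $\pm$ when the sign plays no role.

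Let $E(q,v)\in\g(V)$ be the vector field $q\,\de_v$. For a module $F$, the action
of $W$ on $T(F)=\mathcal O\otimes F$ is given by the generating series
\begin{equation}\label{action}
(e^q\de_v)(e^pf)=e^{p+q}\big(p(v)+E(q,v)\big)f,\qquad f\in F.
\end{equation}
For $\al\in\C$ let $\Ber^\al$ be the one-dimensional module on which $E(q,v)$
acts as $\al q(v)$, and let $F^\vee=F^*\otimes\Ber$.

\begin{definition}
An \emph{operator of type} $(F_1,F_2,F_3)$ is a $W$-invariant bilinear
differential operator $P:T(F_1)\times T(F_2)\to T(F_3^\vee)$.
\end{definition}

Put $G_a=F_a^*$ and $G=G_1\otimes G_2\otimes G_3$. Since $P$ commutes with the
$\de_i$, it has constant coefficients. Hence
\[
P(e^{p_1}f_1,e^{p_2}f_2)=e^{p_1+p_2}B(p_1,p_2)(f_1,f_2,\,\cdot\,)
\]
for a polynomial $B$ with values in $G$, the \emph{symbol} of $P$. We also regard
$B$ as a function of $p=(p_1,p_2,p_3)$ on the subspace $p_1+p_2+p_3=0$.

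On the dual of a module let $A(v,q)$ be the transpose of $E(q,v)$, so that
\[
[A(v,q),A(v',q')]=q(v')A(v,q')-q'(v)A(v',q).
\]
A subscript $a$ on an operator means that it acts on the factor $G_a$ of $G$.
Without a subscript we mean the sum over the three factors. The standard basis of
$\C^3$ is $\ep_1,\ep_2,\ep_3$.

\begin{proposition}\label{symmetric}
A polynomial $B$ is the symbol of an operator of type $(F_1,F_2,F_3)$ if and only
if
\begin{equation}\label{E}
\sum_{a=1}^3\big(p_a(v)+A_a(v,q)\big)B(p+q\ep_a)=0
\quad\text{whenever }p_1+p_2+p_3+q=0.
\end{equation}
In particular, a permutation of $F_1,F_2,F_3$ induces an isomorphism between the
corresponding spaces of operators.
\end{proposition}

\begin{proof}
On $F_3^\vee$ the element $E(q,v)$ acts as $q(v)-A_3(v,q)$. By \eqref{action},
invariance means that
\[
\big((p_1+p_2+q)(v)-A_3(v,q)\big)B(p_1,p_2)
\]
equals the sum of the terms $a=1,2$ of \eqref{E}.
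\end{proof}

\begin{remark}
The space $T(F)$ is the linear dual of the generalized Verma module $M(F^*)$. By
\cite[Theorem 3.17 and Section 4]{CCK} the conformal dual of $M(F^*)$ is
$M((F^\vee)^*)$. Proposition \ref{symmetric} is the form this duality takes for
bilinear maps, the covectors playing the role of the $\lambda$-variables.
\end{remark}

The part of \eqref{E} which is linear in $q$ reads
\begin{equation}\label{equiv}
\big(A(v,q)-q(v)\big)B+p_1(v)\nabla^1_qB+p_2(v)\nabla^2_qB=0,
\end{equation}
where $\nabla^a_q$ is the derivative of $B(p_1,p_2)$ with respect to $p_a$ in the
direction $q$. It says that $B$ is $\g(V)$-equivariant as a function with values
in $\Hom(F_1\otimes F_2\otimes F_3,\Ber)$. If the $F_a$ are irreducible, the
Euler field acts on them by scalars, so $B$ is homogeneous. Its degree is the
\emph{order} of $P$.

\begin{lemma}\label{generic}
An equivariant polynomial function on $V^*$ (resp.\ $V$) with values in a module
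is zero if it vanishes at $x_1$ (resp.\ $\de_1$).
\end{lemma}

\begin{proof}
The vector fields given by $\g(V)$ span the tangent space at this point. Near it,
equivariance therefore expresses all partial derivatives of the function linearly
through the function itself. Hence its Taylor series vanishes.
\end{proof}

\section{Layers of irreducible modules and form modules}\label{modules}

For $y\in V'$ and $\pi\in V'^*$ we put
\[
H=A(\de_1,x_1),\qquad X(y)=A(y,x_1),\qquad Y(\pi)=A(\de_1,\pi).
\]
The $X(y)$ commute with each other and lower the eigenvalue of $H$ by one. The
$Y(\pi)$ commute with each other and raise it by one. If $m\geq2$ we also put
$J=A(\de_2,x_2)$. Then $X(\de_2)$ raises the eigenvalue of $J$ by one.

Let $F[k]$ be the $k$-eigenspace of $x_1\de_1$ in $F$. Its dual is the
$k$-eigenspace $F^*[k]$ of $H$. If $F$ is irreducible, the eigenvalues lie in one
coset of $\Z$; inequalities between complex numbers always refer to the order in
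such a coset. Let $\al=\al(F)$ be the least eigenvalue and $\beta=\beta(F)$ the
greatest. We call $F[\al]$ and $F[\beta]$ the \emph{bottom} and \emph{top layers}
of $F$. If $m\geq2$, the \emph{core} $F^\circ$ is the $\beta$-eigenspace of
$x_2\de_2$ in $F[\al]$.

\begin{lemma}\label{layers}
Let $F$ be irreducible.
\begin{itemize}
\item[(a)] The common kernel of the $X(y)$ in $F^*$ is $F^*[\al]$, and that of
the $Y(\pi)$ is $F^*[\beta]$. Both layers are irreducible over $\g(V')$. Each of
the pairs $(\al,F[\al])$ and $(\beta,F[\beta])$ determines $F$.
\item[(b)] Let $m\geq2$. Then $J$ and $H$ have the same eigenvalues, and
$F^\circ$ is the top layer of the $\g(V')$-module $F[\al]$. The triple
$(\al,\beta,F^\circ)$ determines $F$. The triple of $F^\vee$ is
$(1-\beta,1-\al,(F^\circ)^\vee)$.
\item[(c)] Let $Z:F\otimes F'\to\Ber$ be a non-zero morphism. If $U\subset F^*$
is a subspace such that $Z\in U\otimes F'^*$, then $U=F^*$.
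\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $U\subset F^*[k]$ be a non-zero $\g(V')$-submodule killed by the $X(y)$.
By the PBW theorem it generates $F^*$ under the $Y(\pi)$, so $k=\al$ and
$U=F^*[\al]$. Moreover $F^*$ is the unique irreducible quotient of the module
parabolically induced from $U$. The top layer is treated in the same way.

(b) The Weyl element of the $SL_2$ with indices $1,2$ interchanges $H$ and $J$
and commutes with $\g(V'')$. The $\beta$-eigenspace of $J$ is stable under the
$X(y)$, so it meets $F^*[\al]$. Now apply (a) twice. For the last claim, the Weyl
element identifies the joint eigenspaces with eigenvalues $(\al,\beta)$ and
$(\beta,\al)$.

(c) The smallest such $U$ is a non-zero submodule.
\end{proof}

Let $\xi_i=dx_i$ have parity opposite to that of $x_i$, and let
$\iota_i=\de/\de\xi_i$. We consider the following spaces, with bases consisting
of monomials $\xi^\mu$ in which $\mu_i\in\{0,1\}$ for $i\leq m$:
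\begin{itemize}
\item[-] the algebra $\Omega$ of differential forms, where $\mu_i\in\Z_+$ for
$i>m$;
\item[-] the $\Omega$-module $\Sigma$ of integral forms, where $\mu_i\in\Z_{<0}$
for $i>m$, a monomial with $\mu_i\geq0$ for some $i>m$ being set equal to zero;
\item[-] for $n=1$, the algebra $\Psi$ of pseudoforms, where $\mu_\ell\in\C$.
\end{itemize}
For $n=0$ we have $\Sigma=\Omega$. On each of these spaces there are odd
operators $\xi(q)$ and $\iota(v)$ with anticommutator $q(v)$, and $E(q,v)$ acts
as $\xi(q)\iota(v)$. The differential $d=\sum_i\xi_i\de_i$ on the corresponding
tensor fields is invariant. A superscript $c$ denotes the component of degree
$\sum_i\mu_i=c$.

Let $\Res$ be the coefficient of
$\xi_1\cdots\xi_m(\xi_{m+1}\cdots\xi_\ell)^{-1}$ in an element of $\Sigma$ or
$\Psi$. This is a morphism to $\Ber$, and $\Res\circ\,\iota_i=0$. It gives
isomorphisms $(\Omega^c)^\vee\cong\Sigma^{s-c}$ and
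$(\Psi^c)^\vee\cong\Psi^{s-c}$. In particular $\Sigma^s=\Ber$ and
$\Sigma^{s-1}=V\otimes\Ber$.

\emph{If $n=1$ and $c\notin\Z_+$, we put $\Omega^c=\Psi^c$.} Note that for $n=1$
we have $\Psi^c=\Sigma^c$ if $c\in\Z_{<0}$, and $\Psi^c=\Omega^c$ if $c\geq m$ is
an integer.

\begin{definition}
A \emph{form module} is one of the non-zero modules $\Omega^c$, $\Sigma^c$. It is
\emph{proper} if it is not $\Ber$.
\end{definition}

Form modules are irreducible, since their weights have multiplicity one and the
$\xi_i\iota_j$ connect any two monomials. A form module is proper exactly when
$\al=0$. We write $\Omega^c(V')$, $\Sigma^c(V')$ for the modules built from $V'$.
Then $\Omega^c[0]=\Omega^c(V')$, and $\Omega^c[1]=\xi_1\Omega^{c-1}(V')$ for
$c\neq0$. The same formulas hold for $\Sigma^c$, with no restriction on $c$.

The next two lemmas are essentially the part of the linear theory \cite{BL} that
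we need. We include their proofs.

\begin{lemma}\label{forms}
An irreducible module is a form module if and only if the eigenvalues of
$x_1\de_1$ on it lie in $\{0,1\}$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $f$ be a highest vector for the standard
Borel subalgebra, of weight $\lambda$, and put $E_{ij}=x_i\de_j$. We have
$(\lambda_1,\dots,\lambda_m)=(1,\dots,1,0,\dots,0)$. If $\lambda_m=0$, then
$E_{im}f=0$ for $i>m$. Applying $E_{mi}$ gives $\lambda_i=0$, so $\lambda$ is the
highest weight of some $\Omega^c$.

Let $\lambda_m=1$. If $n\leq1$, every such $\lambda$ is the highest weight of a
form module. If $n\geq2$, then for $m<i<j$
\[
0=E_{mi}E_{mj}E_{jm}E_{im}f=(1+\lambda_i)\lambda_jf.
\]
By dominance, $(\lambda_{m+1},\dots,\lambda_\ell)$ is $(h,0,\dots,0)$ or
$(-1,\dots,-1,-1-h)$ with $h\in\Z_+$. These are the highest weights of
$\Omega^{m+h}$ and $\Sigma^{s-h}$.
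\end{proof}

For a proper form module $F$ we define the target $F^+$ of $d$ as follows. If
$n=1$ and $F=\Psi^c$ with $c\notin\Z_+$, then $F^+=\Psi^{c+1}$. In all other
cases $(\Omega^c)^+=\Omega^{c+1}$ and $(\Sigma^c)^+=\Sigma^{c+1}$. Note that
$(\Psi^{-1})^+=\Psi^0$ is reducible.

\begin{lemma}\label{unary}
For a module $F$, let $\mathcal E(F)$ be the space of linear maps
$\phi:V^*\to F^*$ such that $A(v,q)\phi(q)=0$ for all $v,q$.
\begin{itemize}
\item[(a)] If $\mathcal E(F)\neq0$, then $F^*$ has a submodule on which the
spectrum of $H$ is $\{0\}$ or $\{0,1\}$. If moreover $F$ is irreducible, it is a
proper form module.
\item[(b)] If $F$ is a proper form module, the formula
$\phi(q)=\psi\circ\xi(q)$ defines an isomorphism
$(F^+)^*\cong\mathcal E(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The vectors $\phi(x_1)$, $\phi\in\mathcal E(F)$, form a $\g(V')$-submodule
$U$ killed by $H$ and the $X(y)$. It is non-zero by Lemma \ref{generic}, applied
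to the evaluation map. Expanding $A(\de_1,x_1+\pi)\phi(x_1+\pi)=0$ we get
$H\phi(\pi)=-Y(\pi)\phi(x_1)$ and $Y(\pi)\phi(\pi)=0$. Hence
\[
Y(\pi)^2\phi(x_1)=-(H-1)Y(\pi)\phi(\pi)=0,
\]
and $U$ generates the required submodule. The second claim follows from Lemma
\ref{forms}.

(b) Let $F^-$ be the component preceding $F$ in the space $\Omega$, $\Sigma$ or
$\Psi$ used to define $F^+$. It is irreducible or zero, and it is spanned by the
$\iota_iF$. Thus $\mathcal E(F)$ is dual to the cokernel of the first map in the
piece
\[
S^2V^*\otimes F^-\overset{d}{\longrightarrow}V^*\otimes F
\overset{d}{\longrightarrow}F^+\longrightarrow0
\]
of the polynomial de Rham complex. We must check that this sequence is exact. The
complex is a tensor product of complexes in one indeterminate. Its cohomology is
spanned by $1$ for $\Omega$ and by $\prod_{i>m}x_i\xi_i^{-1}$ for $\Sigma$, and
it is zero for $\Psi$. Exactness could fail only for $n=1$ and $F=\Sigma^{-1}$,
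but for this module we use $\Psi$.
\end{proof}

\begin{definition}
A triple of form modules of degrees $c_1,c_2,c_3$ is \emph{admissible} if, up to
order, it is of one of the following kinds:
\begin{itemize}
\item[(I)] $(\Omega^{c_1},\Omega^{c_2},\Sigma^{c_3})$ with $c_1,c_2\in\Z_+$;
\item[(II)] $(\Omega^{c_1},\Omega^{c_2},\Omega^{c_3})$ with $n=1$ and not all
$c_a$ in $\Z_+$.
\end{itemize}
Its \emph{degree} is $c_1+c_2+c_3$.
\end{definition}

For an admissible triple the product $\omega_1\omega_2\omega_3$ is defined, in
$\Sigma$ or in $\Psi$.

\begin{lemma}\label{products}
Let $\Phi_1,\Phi_2,\Phi_3$ be form modules. A non-zero morphism
$Z:\Phi_1\otimes\Phi_2\otimes\Phi_3\to\Ber$ exists if and only if the triple is
admissible of degree $s$. It is then a multiple of
$\Res(\omega_1\omega_2\omega_3)$.
\end{lemma}

\begin{proof}
For kind (I) the residue is non-zero because
$\Omega^{c_1}\Omega^{c_2}=\Omega^{c_1+c_2}$. For kind (II), take a monomial
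divisible by $\xi_1\cdots\xi_m$ in a factor with $c_a\notin\Z_+$, and powers of
$\xi_\ell$ in the other two.

Conversely, let $Z\neq0$. The Euler field gives $c_1+c_2+c_3=s$. We use the
following facts from \cite{BR,S}. The module $\Lambda^iV\otimes\Lambda^jV$ is the
direct sum of the Schur modules $S_\lambda V$, where $\lambda$ has two columns of
lengths $i+j-h$ and $h$, for $0\leq h\leq\min(i,j)$. The module $S_\lambda V$ is
irreducible if $\lambda_{m+1}\leq n$, and zero otherwise. In the first case
$\al(S_\lambda V)=-\lambda_1$ and $(S_\lambda V)[0]=S_\lambda V'$. The dual
statements hold for $V^*$.

Suppose that two of the modules are $\Omega^i,\Omega^j$ with $i,j\in\Z_+$, and
call the third $\Phi_3$. The form module $\Phi_3^\vee$ is a summand of
$\Lambda^iV^*\otimes\Lambda^jV^*$. This forces $h=0$, so the triple is of kind (I)
and $Z$ is unique up to a scalar. This settles the case $n=0$.

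Suppose that $n\geq1$, $\Phi_1=\Sigma^{s-i}$ and $\Phi_2=\Sigma^{s-j}$. Then
$\Phi_3^\vee=S_\lambda V\otimes\Ber^2$. As the eigenvalue $2$ does not occur,
$S_\lambda V'=0$, that is, $\lambda_m>n$. Hence $n=1$ and $i,j\geq m$, so
$c_1,c_2<0$.

If neither assumption holds, then $n=1$ and at least two degrees are not
integers. So it remains to treat $\Phi_1=\Psi^{c_1}$, $\Phi_2=\Psi^{c_2}$ with
$c_1,c_2\notin\Z_+$. The operators $\xi_\ell\iota_i$, $i\leq m$, kill the
generator $\omega_1=\xi_\ell^{c_1}$ of $\Phi_1$, and they generate $\Phi_2$ from
$\omega_2=\xi_1\cdots\xi_m\xi_\ell^{c_2-m}$. Thus $Z$ is determined by
$Z(\omega_1,\omega_2,\cdot)$. By weight considerations this functional can be
non-zero only on the monomial $\xi_\ell^{c_3}$. Hence $\Phi_3=\Omega^{c_3}$ and
$Z$ is unique up to a scalar.
\end{proof}

\section{Operators of order greater than one}\label{sechigher}

When $F_1,F_2,F_3$ are irreducible we write $\al_a=\al(F_a)$,
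$\beta_a=\beta(F_a)$, and from now on $\al=(\al_1,\al_2,\al_3)$,
$\beta=(\beta_1,\beta_2,\beta_3)$. For $k\in\C^3$, the \emph{component of weight}
$k$ of $G$ is $G[k]=G_1[k_1]\otimes G_2[k_2]\otimes G_3[k_3]$.

Let $\mathcal S_\nu(k)$ be the space of homogeneous polynomials
$f(\tau_1,\tau_2)$ of degree $\nu$ which, viewed as functions on
$\tau_1+\tau_2+\tau_3=0$, satisfy
\[
\sum_a(\tau_a+\sigma k_a)f(\tau+\sigma\ep_a)=0
\quad\text{whenever }\tau_1+\tau_2+\tau_3+\sigma=0.
\]
These are the symbols of the operators between densities on the line. Grozman's
classification for the line (\cite{G1,G2}; see also \cite[\S0.1]{IM}) is the
following statement.

\begin{proposition}[Grozman]\label{line}
Let $\nu\geq1$. The space $\mathcal S_\nu(k)$ is zero unless $\nu\leq3$ and
$k_1+k_2+k_3=1-\nu$. Under these conditions:
\begin{itemize}
\item[(1)] $\mathcal S_1(0)$ has dimension two, and for $k\neq0$ the space
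$\mathcal S_1(k)$ is spanned by $k_2\tau_1-k_1\tau_2$.
\item[(2)] $\mathcal S_2(k)=0$ unless some $k_a=0$. For $k_1=0$ it is spanned by
$\tau_1(k_2\tau_1-\tau_2)$.
\item[(3)] $\mathcal S_3(k)$ has dimension one if $k=-\frac23(1,1,1)$ or $k$ is a
permutation of $(0,0,-2)$, and is zero otherwise. For $k=(0,0,-2)$ it is spanned
by $\tau_1\tau_2(\tau_1-\tau_2)$.
\end{itemize}
\end{proposition}

In this section the $F_a$ are irreducible and $B\neq0$ is a symbol of order
$\nu\geq2$. Write $p_a=\tau_ax_1+\pi_a$ with $\pi_a\in V'^*$, and $B=\sum_iB_i$,
where $B_i(\tau;\pi_1,\pi_2)$ has degree $i$ in $(\pi_1,\pi_2)$. Equation
\eqref{E} with $q=\sigma x_1$, $v=\de_1$ shows that the coefficients of the
component of weight $k$ of $B_i$ lie in $\mathcal S_{\nu-i}(k)$. With $v=y\in V'$
its terms of degree $0$ and $1$ in the $\pi_a$ give
\begin{gather}
\sum_aX_a(y)B_0(\tau+\sigma\ep_a)=0,\label{deg0}\\
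\sum_a\Big(\pi_a(y)B_0(\tau+\sigma\ep_a)
+\sigma X_a(y)B_1(\tau+\sigma\ep_a;\pi_1,\pi_2)\Big)=0.\label{deg1}
\end{gather}

\begin{lemma}\label{collinear}
If $B_0=0$, then $\nu=2$.
\end{lemma}

\begin{proof}
Let $j\geq1$ be minimal with $B_j\neq0$. Take $v=\de_1$ and $q=\pi\in V'^*$ in
\eqref{equiv}. The terms of degree $j-1$ give
$(\tau_1\nabla_\pi^1+\tau_2\nabla^2_\pi)B_j=0$. So $B_j$ is invariant under the
substitution $\pi_a\mapsto\pi_a+\tau_a\pi$. It follows that
$B_j(\tau;\pi,0)\neq0$ and
\[
\tau_2^jB_j(\tau;0,\pi)=(-\tau_1)^jB_j(\tau;\pi,0).
\]
Taking a suitable coefficient, we find a weight $k$ and a polynomial $f\neq0$
such that both $\tau_1^jf$ and $\tau_2^jf$ lie in $\mathcal S_{\nu-j}(k)$. Hence
$\nu-j\geq j$, and this space has dimension at least two. Proposition \ref{line}
gives $\nu-j=j=1$.
\end{proof}

\begin{lemma}\label{bottom}
If $B_0\neq0$, then $\nu\leq3$ and $B_0=f(\tau)z$, where
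$f\in\mathcal S_\nu(\al)$ and $z\in G[\al]$ is a $\g(V')$-morphism from the
product of the bottom layers to $\Ber$. If moreover $V'\neq0$, then some
$\al_a$ is zero.
\end{lemma}

\begin{proof}
By Proposition \ref{line}, $\nu\leq3$ and $B_0=\sum_kf_kz_k$ with $z_k\in G[k]$.
Here $f_k$ spans $\mathcal S_\nu(k)$, and we take $z_k=0$ if $f_k=0$. The
component of weight $h$ of \eqref{deg0} is
\[
\sum_af_{h+\ep_a}(\tau+\sigma\ep_a)\,X_a(y)z_{h+\ep_a}=0.
\]
We claim that the non-zero polynomials among the three coefficients are linearly
independent. If $\nu=3$, at most one is non-zero. If $\nu=2$ and two are
non-zero, then $h_1+h_2+h_3=-2$ and some $h_a$ vanishes, say $h_1=0$. The second
and third coefficients are then
\[
\tau_1\big((h_2+1)\tau_1-\tau_2-\sigma\big),\qquad\tau_1(h_2\tau_1-\tau_2).
\]
The first, $f_{h+\ep_1}(\tau_1+\sigma,\tau_2)$, is zero or not divisible by
$\tau_1$. This proves the claim. Therefore every $X_a(y)$ kills every $z_k$, and
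only $k=\al$ occurs, by Lemma \ref{layers}(a). The equivariance of $z=z_\al$
follows from \eqref{equiv}.

If no $\al_a$ is zero, then $\nu=3$ and $\al=-\frac23(1,1,1)$. In this case
$\mathcal S_2(\al+\ep_a)=0$ for all $a$, and the component of weight $\al$ of
\eqref{deg1} gives $\sum_a\pi_a(y)f(\tau+\sigma\ep_a)=0$. If $V'\neq0$, the three
polynomials $f(\tau+\sigma\ep_a)$ coincide. So $f$ is constant, a contradiction.
\end{proof}

\begin{theorem}\label{higher}
Let $m\geq1$, let $F_1,F_2,F_3$ be irreducible, and let $P\neq0$ be an operator
of type $(F_1,F_2,F_3)$ and order $\nu\geq2$. Then $\nu\leq3$. If $m\geq2$ or
$n\geq3$, then after a permutation of the $F_a$ one of the following holds.
\begin{itemize}
\item[(i)] $\nu=2$, $F_1$ and $F_2$ are proper form modules, and
$P(\omega_1,\omega_2)=Z(d\omega_1,d\omega_2)$ for a morphism
$Z:F_1^+\otimes F_2^+\to F_3^\vee$.
\item[(ii)] $\nu=2$, $F_1=\Sigma^{s-1}$, $\al_2+\al_3=-1$, $\al_2\al_3\neq0$, and
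$P(\omega,t)=P'(d\omega,t)$ for an operator $P'$ of order one and type
$(\Ber,F_2,F_3)$.
\item[(iii)] $\nu=3$, $F_1=F_2=\Sigma^{s-1}$, $\al_3=-2$, and
$P(\omega_1,\omega_2)=P'(d\omega_1,d\omega_2)$ for an operator $P'$ of order one
and type $(\Ber,\Ber,F_3)$.
\end{itemize}
\end{theorem}

\begin{proof}
The bound follows from Lemmas \ref{collinear} and \ref{bottom}. Assume that
$m\geq2$ or $n\geq3$. If $\tau_1$ divides $B_0$, then $B(0,p_2)=0$ by Lemma
\ref{generic}. Equation \eqref{E} with $p_1=0$ then gives
\begin{equation}\label{closed}
A_1(v,p_1)B(p_1,p_2)=0.
\end{equation}
The same holds for the index $2$.

Suppose that $B_0=0$, or that $\nu=2$ and $\al_1=\al_2=0$. Then $\nu=2$ and
$\tau_1\tau_2$ divides $B_0$. So $B$ is bilinear in $p_1,p_2$ and lies in
$\mathcal E(F_1)\otimes\mathcal E(F_2)\otimes G_3$. Lemma \ref{unary} gives (i).

Otherwise, after a permutation, either $\nu=2$, $\al_1=0$ and
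$\al_2\al_3\neq0$, or $\nu=3$ and $\al=(0,0,-2)$. In both cases $f$ is divisible
by $\tau_1$ and contains the monomial $\tau_1\tau_2^{\nu-1}$. The part of
\eqref{closed} of lowest degree in $p_1$ shows that $\mathcal E(F_1)\neq0$, so
$F_1$ is a proper form module.

By Proposition \ref{line}, the elements of $\mathcal S_{\nu-1}(\al+\ep_a)$ are
divisible by $\tau_1$ for $a=2,3$. Hence at $\tau_1=0$ the component of weight
$\al$ of \eqref{deg1} reduces to
\[
\pi_1(y)f(\sigma,\tau_2)z=-\sigma X_1(y)\widetilde B_1(\sigma,\tau_2;\pi_1,\pi_2),
\]
where $\widetilde B_1$ is the component of $B_1$ of weight $\al+\ep_1$. By Lemma
\ref{layers}(c), whose proof applies equally to $V'$, the map
\[
G_1[1]\longrightarrow\Hom(V',G_1[0]),\qquad g\mapsto(y\mapsto X(y)g),
\]
is surjective. If $m\geq2$, then $G_1[0]=X(\de_2)G_1[1]$, so $J=1$ on $G_1[0]$.
Hence $F_1[0]=\Ber$ over $V'$, and $F_1=\Sigma^{s-1}$. If $m=1$, we get
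$\dim F_1[1]/\dim F_1[0]\geq n$. This ratio is less than $1$ for $\Omega^c$, and
equals $(n+j-1)/j$ for $\Sigma^{s-j}$. So again $F_1=\Sigma^{s-1}$.

On $F_1=V\otimes\Ber$ we have $E(q,v)w=q(v)w-q(w)v$. Let $B_w$ be the value of
$B$ on $w\in F_1$. Then \eqref{closed} with $v=\de_1$ becomes
$\tau_1B_w=p_1(w)B_{\de_1}$. Thus $B_{\de_1}|_{\tau_1=0}$ is annihilated by all
coordinates of $\pi_1$. If $m\geq2$, it is zero. If $m=1$, it is divisible by the
product of $n\geq3$ odd coordinates. But $B$ has degree at most two in $p_1$ (for
$\nu=3$ because $B(p_1,0)=0$), so it is zero in this case too.

Hence $B_w=p_1(w)B'$ for a polynomial $B'$. This means that
$P(\omega,t)=P'(d\omega,t)$, where $P'$ has order $\nu-1$. As
$d:T(\Sigma^{s-1})\to T(\Ber)$ is surjective, $P'$ is invariant. For $\nu=2$ this
is (ii). For $\nu=3$, the operator $P'$ has order two and least eigenvalues
$(1,0,-2)$, and $B'_0\neq0$. Applying the case just proved to its second argument
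we get (iii).
\end{proof}

\section{Symbols of order one and the twisted brackets}\label{secfirst}

From now on $m\geq2$. By \eqref{E}, the linear symbols are the functions
\[
B=u_1(p_1)+u_2(p_2)+u_3(p_3),
\]
where the $u_a:V^*\to G$ are linear, equivariant in the sense of \eqref{equiv},
and satisfy
\begin{equation}\label{first}
\sum_aA_a(v,q)u_a(q)=0.
\end{equation}
An equivariant linear $u$ satisfies $A(v,q)u(q)=0$. Adding it to all three $u_a$
changes neither $B$ nor \eqref{first}.

\begin{definition}
An operator of order one is \emph{elementary} if its symbol has the form $u(p_a)$
for some $a$.
\end{definition}

If the fibres are irreducible, Lemma \ref{unary} describes these operators
completely. Up to permutation they are the operators $Z(d\omega,t)$, where $F_1$
is a proper form module and $Z:F_1^+\otimes F_2\to F_3^\vee$ is any morphism.

To a linear symbol we attach the vectors
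\[
D_1=(u_2-u_3)(x_1),\qquad D_2=(u_3-u_1)(x_1),\qquad D_3=(u_1-u_2)(x_1).
\]
Their sum is zero. By equivariance they are killed by $H$ and the $X(y)$. Their
components $D_a(k)\in G[k]$ are $\g(V')$-morphisms to $\Ber$, and they vanish
unless $k_1+k_2+k_3=0$. In the next lemma the $F_a$ need not be irreducible, and
the indices may be permuted.

\begin{lemma}\label{recursion}
Let $k_1+k_2+k_3=0$.
\begin{itemize}
\item[(a)] $k_aD_b(k)=k_bD_a(k)$. In particular $D_3(k)=0$ if $k_3=0$ and
$k\neq0$.
\item[(b)] For $a=1,2$ and $y\in V'$,
\begin{equation}\label{rec}
k_3\,X_a(y)D_3(k+\ep_a-\ep_3)=k_a\,X_3(y)D_3(k).
\end{equation}
\item[(c)] If $H_1D_3=0$, then $B$ is a sum of elementary symbols.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $u_3=0$. Write $\bar u_a=u_a(x_1)$ and $X_a=X_a(y)$. By
\eqref{first}, $H_1\bar u_1=-H_2\bar u_2$ and $X_1\bar u_1=-X_2\bar u_2$. The
first identity gives (a). Since $X_aH_a=(H_a+1)X_a$, we also get
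\[
(H_2X_1-H_1X_2)\bar u_1=X_2\bar u_2=-X_1\bar u_1=(H_2X_1-H_1X_2)\bar u_2.
\]
So $H_2X_1D_3=H_1X_2D_3$. Using $XD_3=HD_3=0$ we obtain
\[
H_aX_3D_3=-(H_1+H_2)X_aD_3=(H_3+1)X_aD_3,\qquad a=1,2.
\]
The component of weight $k-\ep_3$ of this identity is \eqref{rec}.

If $H_1D_3=0$, then $XD_3=0$ implies $X_1D_3=0$, by comparing the eigenvalues of
$H_1$. By Lemma \ref{generic}, $A_1(v,q)(u_1-u_2)(q)=0$. So $(u_1-u_2)(p_1)$ is a
symbol, and $B$ is its sum with the symbol $-u_2(p_3)$.
\end{proof}

The following two families are the super versions of the operators $P_6$ and
$P_8$ of \cite{G2}.

\begin{proposition}\label{twistedforms}
Let $(\Phi_1,\Phi_2,\Phi_3)$ be admissible of degree $s-1$, and let
$\al_1,\al_2,\al_3$ be non-zero numbers with sum $0$. Then
\[
\Res\big(\xi(\al_2p_1-\al_1p_2)\,\omega_1\omega_2\omega_3\big)
\]
is the symbol of a non-zero operator with $F_a=\Phi_a\otimes\Ber^{\al_a}$.
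\end{proposition}

\begin{proof}
The function $u(q)=\Res(\xi(q)\omega_1\omega_2\omega_3)$ is equivariant. It is
non-zero by Lemma \ref{products} for $V'$. As $\xi(q)^2=0$, we have
$A_a(v,q)u(q)=\al_aq(v)u(q)$. Hence \eqref{first} holds for
$(\al_2u,-\al_1u,0)$.
\end{proof}

Let $\overline\Phi$ be the twist of a form module $\Phi$ by the automorphism
minus supertranspose of $\g(V)$, which interchanges $V^*$ with $V$ and $\Ber$
with $\Ber^{-1}$. For instance $\overline{\Omega^c}=\Lambda^cV$ for $c\in\Z_+$.
The operators $\xi(q)$, $\iota(v)$ become a multiplication $\eta(v)$ and a
derivation $\iota(q)$, the element $E(q,v)$ acts as $-\eta(v)\iota(q)$, and
$\Res$ takes values in $\Ber^{-1}$.

\begin{proposition}\label{schouten}
Let $(\Phi_1,\Phi_2,\Phi_3)$ be admissible of degree $s+1$, with all $\Phi_a[0]$
and $\Phi_a[1]$ non-zero. Let $\al_1,\al_2,\al_3$ be non-zero numbers with sum
$-1$. For $\theta_a\in\overline\Phi_a$, let $\rho_a(q)$ be obtained from
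$\Res(\theta_1\theta_2\theta_3)$ by replacing $\theta_a$ with
$\iota(q)\theta_a$. Then $\sum_a\al_a^{-1}\rho_a(p_a)$ is the symbol of a
non-zero operator with $F_a=\overline\Phi_a\otimes\Ber^{1+\al_a}$.
\end{proposition}

\begin{proof}
The $\rho_a$ are equivariant, and $\sum_a\rho_a=0$ by the Leibniz rule. On $F_a$
the element $E(q,v)$ acts as $\iota(q)\eta(v)+\al_aq(v)$. So
$A_a(v,q)\rho_a(q)=\al_aq(v)\rho_a(q)$, and \eqref{first} holds.

The triple $(\Phi_1[1],\Phi_2[0],\Phi_3[1])$ is admissible of degree $s-1$ for
$V'$. On the corresponding layers $\rho_3(x_1)\neq0$ by Lemma \ref{products},
while $\rho_2(x_1)=0$. Hence the symbol is non-zero.
\end{proof}

\section{The Fr\"olicher--Nijenhuis bracket}\label{secFN}

We recall the construction of \cite{FN} in the form we need. Let $\mathcal A$ be
one of the algebras $\Omega$, $\Psi$, or $\Omega\oplus\Sigma$ with
$\Sigma\cdot\Sigma=0$. For $K=\sum_jK^j\otimes\de_j\in
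T(\mathcal A^c\otimes V)$ there is a unique derivation
\[
\mathcal L_K=\sum_j\big(K^j\de_j\pm(dK^j)\iota_j\big)
\]
of $\mathcal O\otimes\mathcal A$ which supercommutes with $d$. These derivations
are closed under the supercommutator. The bracket defined by
$\mathcal L_{[K,L]}=[\mathcal L_K,\mathcal L_L]$ is given by
\begin{equation}\label{FN}
[K,L]^j=\mathcal L_K(L^j)\pm\mathcal L_L(K^j).
\end{equation}
For $K\in W$ it is the action of $W$. Hence it is invariant, by the Jacobi
identity.

For a proper form module $\Phi$, let $N(\Phi)$ be the irreducible module with
least eigenvalue $-1$ and bottom layer $\Phi[0]$. It is the composition factor of
$\Phi\otimes V$ which contains $\Phi[0]\otimes\de_1$.

Put $I=\sum_j\xi_j\otimes\de_j$, and let
$\tr:\mathcal A^c\otimes V\to\mathcal A^{c-1}$ be the contraction
$\omega\otimes v\mapsto\pm\iota(v)\omega$. It satisfies
$\tr(\omega I)=(s+1-c)\omega$. On manifolds the resulting decomposition of
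vector-valued forms is classical (see, e.g., \cite{MS}).

\begin{lemma}\label{traceless}
Let $\Phi$ be one of $\Omega^c,\Sigma^c,\Psi^c$. Suppose that $c\neq s+1$ and
that $\Phi[0]$ is irreducible over $\g(V')$. Then the kernel of $\tr$ is an
irreducible direct summand of $\Phi\otimes V$, with bottom layer
$\Phi[0]\otimes\de_1$.
\end{lemma}

\begin{proof}
The multiples of $I$ form a complement to the kernel. By the commutation
relations of the $\xi_i$ and $\iota_j$, the quadratic Casimir element acts on
forms of degree $c$ by $C_c=c(s+1-c)$. It acts on $V$ by $s$, and on
$\Phi\otimes V$ by $K\mapsto(s+C_c)K-2\tr(K)I$. Now
$s+C_c-C_{c-1}=2(s+1-c)\neq0$, so no composition factor of the kernel is a form
module. By Lemma \ref{forms} every factor has the eigenvalue $-1$. Since the
corresponding eigenspace is irreducible, there is only one factor.
\end{proof}

\begin{definition}\label{defN}
A \emph{Nijenhuis triple} consists of proper form modules $\Phi_1,\Phi_2,\Phi$ of
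degrees $c_1$, $c_2$ and $c=c_1+c_2$, of one of the following kinds:
\begin{itemize}
\item[(1)] $(\Omega^{c_1},\Omega^{c_2},\Omega^c)$, with $c_1,c_2$ positive
integers;
\item[(2)] $(\Omega^{c_1},\Sigma^{c_2},\Sigma^c)$, with $n\geq1$ and $c_1$ a
positive integer;
\item[(3)] $(\Omega^{c_1},\Omega^{c_2},\Phi)$, with $n=1$, $c_1\neq0$ and
$c_2\notin\Z_+$, where $\Phi=\Sigma^c$ if $c\in\{0,\dots,m-2\}$ and
$\Phi=\Omega^c$ otherwise.
\end{itemize}
\end{definition}

In each case multiplication induces a non-zero morphism
$\Phi_1[0]\otimes\Phi_2[0]\to\Phi[0]$. In kind (3) with $\Phi=\Sigma^c$ we use
the projection $\Psi^c\to\Sigma^c$. So $(\Phi_1[0],\Phi_2[0],\Phi[0]^\vee)$ is
admissible of degree $s-1$ for $V'$. Conversely, by the formulas for
$(\Omega^c)^\vee$ and $(\Psi^c)^\vee$, every such admissible triple whose first
two members are non-trivial arises in this way, up to the order of these two.

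\begin{proposition}\label{nijenhuis}
Let $(\Phi_1,\Phi_2,\Phi)$ be a Nijenhuis triple. There is a non-zero invariant
operator $T(N(\Phi_1))\times T(N(\Phi_2))\to T(N(\Phi))$ of order one if and only
if $s+1\notin\{c_1,c_2,c\}$. In that case it is induced by \eqref{FN}, up to a
scalar.
\end{proposition}

\begin{proof}
Let $U_a\subset\Phi_a\otimes V$ be the submodule generated by
$\Phi_a[0]\otimes\de_1$. It is traceless and maps onto $N(\Phi_a)$. If
$c_a\neq s+1$, then $U_a=N(\Phi_a)$ is the whole kernel of $\tr$, by Lemma
\ref{traceless}.

If $c\neq s+1$, put $Q=N(\Phi)$. By Lemma \ref{traceless}, the fibre in which
\eqref{FN} takes values projects onto $Q$. (In kind (3) with $c=m-1$, apply the
lemma to $\Psi^{m-1}$, for which $\Psi^{m-1}[0]=\Omega^{m-1}[0]$.) If $c=s+1$,
then $n\geq1$ and $\Phi=\Omega^c$. In this case put $Q=(\Omega^c\otimes V)/R$,
where $R$ is the largest submodule with $R[-1]=0$. In both cases every non-zero
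submodule of $Q$ contains $Q[-1]$, and the socle of $Q$ is $N(\Phi)$.

Formula \eqref{FN} thus defines an operator $P_0$ of type $(U_1,U_2,Q^\vee)$. For
$\omega_a\in\Phi_a[0]$ and $f,g\in\C[x_1]$ we have
\[
[f\omega_1\otimes\de_1,\,g\omega_2\otimes\de_1]
=\pm(fg'-f'g)\,\omega_1\omega_2\otimes\de_1.
\]
So $D_3(\kappa)\neq0$ for $P_0$, where $\kappa=(-1,-1,2)$. This proves existence
when no degree equals $s+1$.

We claim that every operator of this type with linear symbol is a multiple of
$P_0$. By Lemma \ref{products} for $V'$, we may subtract a multiple of $P_0$ and
assume that $D_3(\kappa)=0$. Since $U_a$ is generated by $U_a[-1]$, the common
kernel of the $X_a(y)$ is $G_a[-1]$ for $a=1,2$. Relation \eqref{rec} now gives
successively $D_3(0,-1,1)=D_3(-1,0,1)=0$ and $D_3(0)=0$. The remaining components
have $k_3=0$ and vanish by Lemma \ref{recursion}(a). So $D_3=0$, and the symbol
has the form $u(p_3)$. It is zero by Lemma \ref{unary}(a), since every non-zero
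submodule of $G_3$ has the eigenvalue $2$. The claim follows.

Consequently, a non-zero operator on the irreducible fibres exists only if $P_0$
factors through $N(\Phi_1)$ and $N(\Phi_2)$ and takes values in $T(N(\Phi))$. We
show that this fails if one of the degrees is $s+1$.

\emph{The case $c_1=s+1$} (the case $c_2=s+1$ is the same). Here $n\geq1$ and
$\Phi_1=\Omega^{s+1}$ with $s\geq0$. Also $c_2\neq0$; in kind (2) this holds
because $c\leq s-1$. A traceless element of $(\Phi_1\otimes V)[0]$ is determined
by its component in $\Phi_1[0]\otimes V'$. The formula
\[
E(x_1,y)(\omega\otimes\de_1)=\xi_1\iota(y)\omega\otimes\de_1-\omega\otimes y
\]
shows that all these elements lie in $U_1$. In particular $\omega I\in U_1$ for
$\omega\in\Omega^s[0]$. This element generates a form module, so it maps to zero
in $N(\Phi_1)$. For $j\geq2$, let $K=x_j\omega I$. Then
$\mathcal L_K=x_j\omega\,d\pm\xi_j\omega\sum_i\xi_i\iota_i$, and therefore
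\[
[K,\omega_2\otimes\de_1]=\pm c_2\,\xi_j\omega\omega_2\otimes\de_1,
\qquad\omega_2\in\Phi_2[0].
\]
The $\xi_j\omega$ span $\Phi_1[0]$, so one of these brackets is non-zero in $Q$.
Thus $P_0$ does not factor through $N(\Phi_1)$.

\emph{The case $c=s+1$.} Here $\Phi_a=\Omega^{c_a}$ with $c_a\neq0,s+1$. The
space $R[0]$ is killed by all $E(\pi,\de_1)$, $\pi\in V'^*$. These operators kill
$\Omega^s[0]I$, and they have no common kernel on its complement
$\Omega^c[0]\otimes V'$ in $(\Omega^c\otimes V)[0]$. So
$R[0]\subset\Omega^s[0]I$, and $R[0]$ is traceless. As $\Omega^s$ is irreducible
and $\Omega^s[0]\neq0$, we get $\tr R=0$. Hence the trace is defined on $Q$, and
it vanishes on $N(\Phi)$, which is not a form module. But the traceless fields
\[
K=x_1\xi_2\xi_\ell^{c_1-1}\otimes\de_1,\qquad
L=\xi_1\xi_\ell^{c_2-1}\otimes\de_2
\]
have the bracket $\pm\xi_1\xi_2\xi_\ell^{c-2}\otimes\de_2$, whose trace is not
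zero. Thus $P_0$ does not take values in $T(N(\Phi))$.
\end{proof}

\section{The classification of operators of order one}\label{secmain}

Let $F_1,F_2,F_3$ be irreducible and let $B$ be a linear symbol. Put
\[
r=-(\al_1+\al_2+\al_3),\qquad\kappa^a=\al+r\ep_a.
\]
If $B\neq0$, then some $D_a$ is non-zero by Lemma \ref{generic}, so $r\in\Z_+$.
The weights of the $D_a$ lie in the triangle with corners
$\kappa^1,\kappa^2,\kappa^3$. We define
\[
z_a=X_a(\de_2)^rD_a(\kappa^a)\in G[\al],\qquad
r_a=\begin{cases}\min(r,-\al_a)&\text{if }\al_a\in\Z_{\leq0},\\
r&\text{otherwise.}\end{cases}
\]
By a \emph{$J$-weight} of a vector we mean a triple $t$ of eigenvalues of
$J_1,J_2,J_3$ in which the vector has a non-zero component. In the following
lemma the indices may be permuted.

\begin{lemma}\label{corner}
Let $B\neq0$.
\begin{itemize}
\item[(a)] $z_3\neq0$ if and only if $D_3(\kappa^3)\neq0$. Every $J$-weight $t$
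of $z_3$ satisfies
\[
t_1+t_2+t_3=r+1,\quad t_1\geq\al_1+r_1,\quad t_2\geq\al_2+r_2,\quad
t_3\geq\al_3+r.
\]
\item[(b)] $A(\de_2,\pi)z_3=0$ for $\pi\in V''^*$. If $z_3$ has exactly one
$J$-weight $t$, then $t=\beta$ and $z_3$ is a $\g(V'')$-morphism
$F_1^\circ\otimes F_2^\circ\otimes F_3^\circ\to\Ber$.
\item[(c)] If $r_1<r$ and $z_3$ has a $J$-weight with $t_1=0$, then $0$ is the
least eigenvalue of $J$ on $G_1[\al_1]$.
\item[(d)] Let all $\al_a$ lie in $\Z_{\leq0}$. Then $z_1,z_2,z_3$ satisfy a
linear relation with non-zero coefficients. If $\al_1\neq0$ and $t$ is a
$J$-weight of both $z_2$ and $z_3$, then $\al_1=-1$ and
$t=(0,\al_2+r,\al_3+r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa^3$ and $D=D_3$.

(a) If $D(\kappa)\neq0$, the polynomial $y\mapsto X_3(y)^rD(\kappa)$ is non-zero
by Lemma \ref{layers}(a). It is non-zero at $\de_2$ by Lemma \ref{generic} for
$V'$. Since $JD(\kappa)=D(\kappa)$, we have $Jz_3=(r+1)z_3$. Iterating
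\eqref{rec} gives, for $a=1,2$,
\begin{equation}\label{iterate}
\prod_{i=0}^{j-1}(\al_a+i)\,X_3(\de_2)^jD(\kappa)
=\prod_{i=0}^{j-1}(\kappa_3-i)\,X_a(\de_2)^jD(\kappa+j\ep_a-j\ep_3).
\end{equation}
For $j=r_a$ the scalar on the left is non-zero. So $z_3$ lies in the images of
$X_1(\de_2)^{r_1}$, $X_2(\de_2)^{r_2}$ and $X_3(\de_2)^r$. The inequalities
follow, because the least eigenvalue of $J$ on $G_a$ is $\al_a$.

(b) The operator $A(\de_2,\pi)$ kills $D(\kappa)$ and commutes with $X_3(\de_2)$.
Its summand $A_a(\de_2,\pi)$ raises the $J$-weight by $\ep_a$. So if there is
only one $J$-weight, each summand kills $z_3$. Now apply Lemma \ref{layers}(a)
for $V'$ and Lemma \ref{layers}(b), and note that $\g(V'')$ commutes with
$X_3(\de_2)$.

(c) Here $r_1=-\al_1$. For $y\in V''$ we have
\[
A(y,x_2)z_3=rX_3(y)X_3(\de_2)^{r-1}D(\kappa).
\]
By \eqref{iterate} this vector lies in the image of $X_1(\de_2)^{r_1}$, so it has
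no component with $t_1=-1$. Hence $A_1(y,x_2)$ kills the part of $z_3$ with
$t_1=0$. Now apply Lemma \ref{layers}(a) for $V'$.

(d) Join $\kappa$ to $0$ by $-\al_1$ steps $\ep_1-\ep_3$ and $-\al_2$ steps
$\ep_2-\ep_3$. At each step both scalars in \eqref{rec} are non-zero. So $z_3$ is
a non-zero scalar times $\prod_aX_a(\de_2)^{-\al_a}D_3(0)$, and likewise for
$z_1$ and $z_2$. The relation follows from $D_1+D_2+D_3=0$. Since $r_1=-\al_1$,
part (a) shows that a common $J$-weight of $z_2$ and $z_3$ satisfies
\[
r+1=t_1+t_2+t_3\geq0+(\al_2+r)+(\al_3+r)=r-\al_1.
\]
If $\al_1\neq0$, this must be an equality.
\end{proof}

We now use the freedom to permute the modules. \emph{We number them so that
$\al_3\notin\Z_{<0}$ if this is possible, and otherwise so that $\beta_3$ is the
greatest of the $\beta_a$.}

\begin{lemma}\label{nonzero}
If $B$ is not a sum of elementary symbols, then $z_3\neq0$ and
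$\al_1\al_2\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{recursion}(c), $H_1D_3\neq0$ and $H_2D_3\neq0$. We rewrite
\eqref{rec} as
\begin{equation}\label{rec2}
(k_3+1)X_a(y)D_3(k)=(k_a-1)X_3(y)D_3(k-\ep_a+\ep_3).
\end{equation}
Choose $k$ with $D_3(k)\neq0$ and $k_3$ maximal. If $k_3\neq-1$, then $X_1(y)$
and $X_2(y)$ kill $D_3(k)$. Hence $k=\kappa^3$ and $z_3\neq0$.

Suppose that $\al_3\notin\Z_{<0}$. Then $-1$ is not an eigenvalue of $H_3$, so
$z_3\neq0$. If $\al_1=0$, then \eqref{rec2} and induction on $k_1$ give
$D_3(k)=0$ for all $k_1\geq1$. This contradicts $H_1D_3\neq0$. In the same way
$\al_2\neq0$.

Suppose that all $\al_a$ are negative integers. Take $k\neq0$ with $D_3(k)\neq0$,
and an index $a$ with $k_a>0$. Then $D_a(k)\neq0$ by Lemma \ref{recursion}(a), so
$z_a\neq0$ by the first paragraph. If $z_3=0$, then by Lemma \ref{corner}(d) the
vectors $z_1,z_2$ are non-zero and proportional, with the single $J$-weight
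$(\al_1+r,\al_2+r,0)$. Lemma \ref{corner}(b) gives
$\beta_3=0<-\al_2-\al_3=\beta_1$, contrary to our numbering.
\end{proof}

We can now prove our main result. In its statement the numbering of the modules
is again arbitrary.

\begin{theorem}\label{main}
Let $m\geq2$, $n\geq0$, and let $F_1,F_2,F_3$ be finite-dimensional irreducible
$\mathfrak{gl}(m|n)$-modules. If some $F_a$ is a proper form module, every
operator of order one and type $(F_1,F_2,F_3)$ is a sum of elementary operators.
Otherwise the space of these operators has dimension at most one. It is then
non-zero if and only if, after a permutation, the triple is in the following
list, and it is spanned by the operator indicated.
\begin{itemize}
\item[(F)] $F_a=\Phi_a\otimes\Ber^{\al_a}$ as in Proposition \ref{twistedforms}:
the bracket of twisted forms.
\item[(S)] $F_a=\overline\Phi_a\otimes\Ber^{1+\al_a}$ as in Proposition
\ref{schouten}: the twisted Schouten bracket.
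\item[(L)] $F_1=V$ and $F_3^\vee=F_2$, with $\beta_2-\al_2\geq2$: the Lie
derivative.
\item[(P)] $F_1=S^iV$, $F_2=S^jV$ and $F_3^\vee=S^{i+j-1}V$, with $i,j\geq2$: the
Poisson bracket on the cotangent bundle.
\item[(N)] $F_1=N(\Phi_1)$, $F_2=N(\Phi_2)$ and $F_3^\vee=N(\Phi)$, for a
Nijenhuis triple none of whose degrees is $m-n+1$: the Fr\"olicher--Nijenhuis
bracket.
\end{itemize}
\end{theorem}

\begin{proof}
The listed operators are invariant and non-zero. This is standard for (L) and
(P), and was proved above for the others.

Let $B$ be a symbol which is not a sum of elementary symbols, and number the
modules as before Lemma \ref{nonzero}. Then $z_3\neq0$ and $\al_1\al_2\neq0$.
Adding the inequalities in Lemma \ref{corner}(a) gives
\begin{equation}\label{key}
r_1+r_2\leq r+1.
\end{equation}
If equality holds, $z_3$ has the single $J$-weight
$(\al_1+r_1,\al_2+r_2,\al_3+r)$, which equals $\beta$ by Lemma \ref{corner}(b).
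Note that $r_1,r_2\geq1$ if $r\geq1$.

\smallskip
\emph{Case $r=0$.} Here $z_3=D_3(\al)$, and $\al_3\neq0$ by Lemma
\ref{recursion}(a). Every $J$-weight of $z_3$ satisfies $t_a\leq\al_a+1$. By
Lemma \ref{layers}(c) for $V'$, the same bound holds for all eigenvalues of $J$
on $G_a[\al_a]$. So $\beta_a\leq\al_a+1$ by Lemma \ref{layers}(b). By Lemma
\ref{forms}, $F_a=\Phi_a\otimes\Ber^{\al_a}$ with $\Phi_a$ a proper form module.
By Lemma \ref{products} for $V'$, the triple of the $\Phi_a[0]$ is admissible of
degree $s-1$, and $z_3$ is unique up to a scalar. A proper form module is
determined by its bottom layer, so the triple of the $\Phi_a$ is admissible too.
This is (F).

\smallskip
\emph{Case $r=1$.} Equality holds in \eqref{key}, so $\beta_a=\al_a+1$. Hence
$F_a=\overline\Phi_a\otimes\Ber^{1+\al_a}$, where $\Phi_a$ is a form module with
two non-zero layers. By \eqref{rec} with $k=\kappa^3$, all three components
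$D_3(\al+\ep_a)$ are non-zero. In particular $\al_3\neq0$, by Lemma
\ref{recursion}(a).

After untwisting, $D_3(\al+\ep_3)$ is a non-zero $\g(V')$-morphism
$\Phi_1[1]\otimes\Phi_2[1]\otimes\Phi_3[0]\to\Ber$. The other two components give
such morphisms with the indices permuted. So the degrees of the $\Phi_a$ add up
to $s+1$, and $z_3$ is unique up to a scalar by Lemma \ref{products}. If one of
the $\Phi_a$ is not of the form $\Omega^c$, the same is true of $\Phi_a[0]$.
Lemma \ref{products}, applied to $D_3(\al+\ep_a)$, then shows that
$(\Phi_1,\Phi_2,\Phi_3)$ is of kind (I). If all $\Phi_a$ have the form
$\Omega^{c_a}$, the triple is of kind (I) for $n=0$. For $n\geq1$ it is of kind
(II), since the weight of $\Ber$ does not occur in a tensor product of polynomial
forms. This is (S).

\smallskip
\emph{Case $r\geq2$.} We first show that, up to interchanging the indices $1$ and
$2$, one of the following holds:
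\begin{itemize}
\item[(1)] $\al_1=-1$, and $z_3$ has the single $J$-weight
$t'=(0,\al_2+r,\al_3+r)$;
\item[(2)] $r_a=-\al_a<r$ for $a=1,2$, $\al_3=1$, and $z_3$ has the single
$J$-weight $(0,0,r+1)$;
\item[(3)] $\al_1=\al_2=-1$, $\al_3\in\Z_{\leq0}$, and $z_3$ has exactly the two
$J$-weights $t'=(0,1-\al_3,2)$ and $t''=(1-\al_3,0,2)$.
\end{itemize}
If $r_2=r$, then \eqref{key} is an equality with $r_1=1<r$, and (1) holds. The
case $r_1=r$ is symmetric. Otherwise $r_a=-\al_a<r$ for $a=1,2$, and
$\al_3=r_1+r_2-r$ is an integer not exceeding $1$. If $\al_3=1$, then \eqref{key}
is an equality and (2) holds. If $\al_3\leq0$, then by Lemma \ref{corner}(d) each
$J$-weight of $z_3$ is a $J$-weight of $z_1$ or of $z_2$, and the same lemma
gives (1) or (3).

In (1), Lemma \ref{corner}(b),(c) shows that $J=0$ on $G_1[-1]$. So this layer is
the trivial $\g(V')$-module, and $F_1=V$. Moreover $\beta_2=\al_2+r=1-\al_3$ and
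$\beta_3=\al_3+r=1-\al_2$, while $z_3$ gives an isomorphism
$F_3^\circ\cong(F_2^\circ)^\vee$. By Lemma \ref{layers}(b), $F_3=F_2^\vee$. By
Schur's lemma $z_3$ is unique up to a scalar. This is (L).

In (2), the same argument shows that the bottom layers of $F_1$ and $F_2$ are
trivial. So $F_a=S^{r_a}V$ for $a=1,2$, where $r_1+r_2=r+1$ and $r_1,r_2\geq2$.
Then $F_3^\circ=\Ber$, and $z_3$ is unique up to a scalar. By Lemma
\ref{layers}(b), $F_3^\vee=S^rV$. This is (P).

In (3), write $z_3=z'+z''$ according to the $J$-weights $t',t''$. For
$\pi\in V''^*$ the six vectors $A_a(\de_2,\pi)z'$ and $A_a(\de_2,\pi)z''$ add up
to zero. Their $J$-weights are distinct, except that $t'+\ep_1=t''+\ep_2$ when
$\al_3=0$. So $A_2(\de_2,\pi)$ and $A_3(\de_2,\pi)$ kill $z'$, and
$A_1(\de_2,\pi)$ kills $z''$. This gives $\beta=(1-\al_3,1-\al_3,2)$. Since
$\beta_1\neq t'_1$, the vector $A_1(\de_2,\pi)z'$ is not identically zero, and
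therefore $\al_3=0$.

By Lemma \ref{corner}(c), the spectrum of $J$ on $G_1[-1]$ and on $G_2[-1]$ is
$\{0,1\}$. The non-zero $\g(V')$-morphism
\[
D_3(\kappa^3):F_1[-1]\otimes F_2[-1]\otimes F_3[2]\longrightarrow\Ber
\]
has total $J$-eigenvalue $1$, and the eigenvalues of $J_3$ are non-negative. By
Lemma \ref{layers}(c), the spectrum of $J$ on $G_3[2]$ lies in $\{0,1\}$. So the
three layers are form modules for $V'$, and the first two are non-trivial. By
Lemma \ref{products} they form an admissible triple, and $z_3$ is unique up to a
scalar. The module $F_3^\vee$ has least eigenvalue $-1$ and bottom layer
$F_3[2]^\vee$. By the observation after Definition \ref{defN}, the modules
$F_1,F_2,F_3^\vee$ come from a Nijenhuis triple. Proposition \ref{nijenhuis}
gives (N).

\smallskip
In none of these cases is any $F_a$ a proper form module, since either
$\al_a\neq0$ or $\beta_a\geq2$. This proves the first assertion. If no $F_a$ is a
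proper form module, there are no non-zero elementary symbols, and the linear map
$B\mapsto z_3$ is injective by Lemma \ref{nonzero}. We have shown that its image
lies in a finite union of lines, so it has dimension at most one.
\end{proof}

\begin{corollary}\label{last}
Let $m\geq2$. The operators $P'$ in Theorem \ref{higher}(ii),(iii) belong to the
family (F), with $\Phi_1=\Omega^0$ and $\al_1=1$. Up to scalars and permutations
there is exactly one operator of order three, namely
\[
T(\Sigma^{s-1})\times T(\Sigma^{s-1})\to T(\Omega^1\otimes\Ber^2),\qquad
(\omega_1,\omega_2)\mapsto(df_1\,f_2-f_1\,df_2)\,\mathrm{vol}^2.
\]
Here $\mathrm{vol}$ is a basis vector of $\Ber$, $d\omega_a=f_a\,\mathrm{vol}$,
and the formula is written for even $f_1,f_2$.
\end{corollary}

\begin{proof}
For $P'$ we have $r=0$ and no least eigenvalue is zero. So $P'$ belongs to (F),
by the case $r=0$ above. In (iii) we have $\Phi_1=\Phi_2=\Omega^0$, which forces
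$\Phi_3=\Sigma^{s-1}$. The composition is non-zero because $d$ maps onto
$T(\Ber)$.
\end{proof}

\begin{remark}
For $n=0$ the degree $m-n+1$ cannot occur, and we recover Grozman's list
\cite{G2}. For $n\geq1$ the condition in (N) is a real restriction. For example,
if $m=n$, then $N(\Omega^1)=\mathfrak{psl}(n|n)$, and there is no non-zero
invariant operator $T(N(\Omega^1))\times T(N(\Omega^1))\to T(N(\Omega^2))$.
\end{remark}

\begin{remark}\label{mone}
Theorem \ref{main} does not extend verbatim to $m=1$. In that case, for
$\lambda\notin\Z$, the monomials $\de_1^{\lambda-j}\de_{i_1}\cdots\de_{i_j}$ with
$1<i_1<\dots<i_j$ span an irreducible module $S^\lambda V$ of dimension $2^n$.
The Poisson bracket maps $T(S^\lambda V)\times T(S^\mu V)$ to
$T(S^{\lambda+\mu-1}V)$. For $n\geq2$ and generic $\lambda,\mu$ this operator is
in none of the families above.
\end{remark}

\end{document}
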